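\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\XN}{X^{(\leq N)}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\on}{^{\otimes n}}

\title{A short existence proof for many-to-many\\ stable matching in large economies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greinecker and Vocke show that a many-to-many matching market with Polish type and contract spaces has a stable outcome whenever its finite submarkets do, for any prescribed family of blocking graphs. We give a short proof with a single passage to the limit. Types are drawn at random, contracts are chosen after the types, and stability of the limit follows from one inequality. The proof needs neither openness of the set of blocked samples nor lower hemicontinuity of the contract correspondence.
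\end{abstract}

\section{Introduction}

This paper gives a short proof of the transfer theorem of \citet[Theorem 1]{GV}, henceforth GV. The theorem concerns networked markets in which each agent signs a bounded number of bilateral contracts. It says that if stable outcomes exist whenever one keeps only finitely many types and contracts, then they exist for arbitrary Polish spaces of types and contracts.

GV take two successive limits, first in the contracts and then in the types. Their argument rests on a theory of Polish spaces of multisets, on the continuity of a counting operator built from a universally measurable section, and on a lemma stating that blocked samples form an open set.

We take one limit and use none of these results. A block must be profitable, which is an open condition, and its contracts must be available, which is a closed condition. We keep the two apart. Whether some contract in a given ball is available depends on types alone, so its probability is the same under every outcome. If the finite populations are drawn at random, this probability converges by the law of large numbers, whichever stable outcomes are selected. The Portmanteau theorem then only has to deal with profitability. The one ingredient we add is an elementary variance bound.

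The argument also proves slightly more, because the contract correspondence need only be upper hemicontinuous. Section 2 sets out the model, and Section 3 proves the theorem from three lemmas whose short proofs are in the appendix. Sections 4 and 5 contain examples and remarks that the proof does not use.

\paragraph{Related Literature}
Defining stability through independent samples, and obtaining it from finite markets by weak compactness and the Portmanteau theorem, are ideas of \citet{GK}. Like GV, we keep this outline. \citet{CL} extend the model of \citet{GK} to many-to-one markets with occupational choice. With finitely many types, \citet{JV} prove that tree-stable outcomes exist in arbitrary networks, and \citet{ST} study how stable marriages vary with the population.

The devices we use are classical. \citet{GS} approximate assignment games by empirical distributions, using their weak convergence. We also need their product measures to converge on prescribed sets, and the variance bound behind this is the usual one for $U$-statistics \citep{Hoeffding}. That control of the type marginal can replace continuity in types is familiar from games with incomplete information; see \citet{MW} and \citet{Balder}.

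\section{Model}

The model is that of GV. Types lie in a Polish space $T$ and have a Borel distribution $\nu$. Contracts lie in a Polish space $Y$, and an element of $X=Y\times\{1,2\}$ is one side of a contract. A compact-valued correspondence $\bar\chi:T\times T\rightrightarrows Y$, possibly with empty values, lists the contracts open to each ordered pair of types. GV assume that $\bar\chi$ is continuous; we assume only that it is upper hemicontinuous. Type $t$ may sign the elements of
\[
X_t=\bigcup_{s\in T}\Big(\big(\bar\chi(t,s)\times\{1\}\big)\cup\big(\bar\chi(s,t)\times\{2\}\big)\Big).
\]

A \emph{bundle} is a multiset of at most $N$ elements of $X$. We write $\sqsubseteq$ for inclusion of multisets and $\sqcup$ for their sum. The space $\XN$ of bundles is the disjoint union, over $0\le k\le N$, of the quotients of $X^k$ by permutations of coordinates. It is separable and metrizable, and a sequence of bundles converges exactly when its size is eventually constant and its elements can be listed so as to converge term by term.\footnote{Take a compatible metric $d\le1$ on $X$. As in GV, give bundles of equal size the distance $\min_\sigma\max_i d(x_i,x'_{\sigma(i)})$, where $\sigma$ runs over permutations. Give bundles of different sizes the distance $1$. The quotient map sends each open ball of radius $r<1$ in the maximum metric on $X^k$ onto the corresponding ball of radius $r$. It is thus continuous and open for this metric, which therefore induces the quotient topology.} The bundles feasible for $t$ form the set $\chi(t)=X_t^{(\le N)}$, which contains the empty bundle. Utility is a continuous function $(t,\cY)\mapsto u_t(\cY)$ on $T\times\XN$. A pair $(t,\cY)$ is a \emph{matched type}, and the feasible ones form the set
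\[
S=\{(t,\cY)\mid \cY\in\chi(t)\}.
\]

\begin{definition}
An \emph{outcome} for $\nu$ is a Borel probability measure $\mu$ on $T\times\XN$ that is concentrated on $S$, has $T$-marginal $\nu$, and is \emph{balanced}: for each Borel set $A\subseteq Y$, the expected number of elements of the bundle in $A\times\{1\}$ equals the expected number in $A\times\{2\}$.
\end{definition}

Elements are always counted with multiplicity. The two expected numbers are finite measures in $A$, and such measures are determined by their integrals of bounded continuous functions. Hence $\mu$ is balanced if and only if, for each bounded continuous $f:Y\to\mathbb R$,
\begin{equation}\label{eq:balance}
\int\Big(\sum_{(y,1)\in\cY}f(y)-\sum_{(y,2)\in\cY}f(y)\Big)\,d\mu(t,\cY)=0.
\end{equation}
The integrand is bounded and continuous, so balance is preserved by weak limits.

A \emph{finite subproblem} consists of finite sets $T_0\subseteq T$ and $Y_0\subseteq Y$ and a distribution $\nu_0$ on $T_0$ with rational values. Utilities are unchanged, and type $t$ may choose the bundles in $\chi(t)$ whose contracts lie in $Y_0$.\footnote{This is the restriction used in the proof of GV. One could instead recompute $X_t$ from the sets $\bar\chi(s,s')\cap Y_0$ with $s,s'\in T_0$. Existence for all problems of that kind implies existence for ours: for each $t\in T_0$ and each element of $X_t$ with contract in $Y_0$, add to $T_0$ a type that witnesses its membership in $X_t$, giving new types mass zero.}

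\subsection{Stability}

\paragraph{Blocking structures}
Let $G$ be a simple directed graph on $\{1,\dots,n\}$, identified with its edge set. A \emph{sample} is a point $a=(t_j,\cY_j)_{j\le n}$ of $S^n$; tuples outside $S^n$ have probability zero under every outcome and can be ignored. A \emph{proposal} $\by\in Y^G$ puts a contract $y_e$ on each edge $e$. It offers vertex $j$ the multiset $\cZ_j(\by)$ consisting of $(y_e,1)$ for each edge $e$ leaving $j$ and $(y_e,2)$ for each edge $e$ entering $j$.

\begin{definition}\label{def:block}
The pair $(a,\by)$ is a \emph{block of shape $G$} if each vertex $j$ can retain some $\cR_j\sqsubseteq\cY_j$ such that $\cW_j=\cR_j\sqcup\cZ_j(\by)$ belongs to $\chi(t_j)$ and $u_{t_j}(\cW_j)>u_{t_j}(\cY_j)$. The sample $a$ is then \emph{$G$-blocked}.
\end{definition}

Call $(a,\by)$ \emph{profitable} if it satisfies this definition with $\XN$ in place of $\chi(t_j)$, and let
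\[
C(s,t)=\{y\in Y\mid (y,1)\in X_s\text{ and }(y,2)\in X_t\}.
\]
Retained contracts are already feasible, so
\begin{equation}\label{eq:split}
(a,\by)\text{ is a block}\iff(a,\by)\text{ is profitable and }y_{jk}\in C(t_j,t_k)\text{ for all }(j,k)\in G.
\end{equation}

\paragraph{Stable outcomes}
An outcome is \emph{individually rational} if almost no matched type gains by dropping contracts. Such a gain is precisely a block whose shape is the one-vertex graph. We therefore include this graph in every family $\cG$ of graphs. Note that $\cG$ is countable.

\begin{definition}
An outcome $\mu$ is \emph{$\cG$-stable} if, for each $G\in\cG$, the $G$-blocked samples have measure zero under the product measure $\mu\on$, where $n$ is the number of vertices of $G$.
\end{definition}

In a finite subproblem, this says that no sample of atoms of $\mu$ is $G$-blocked for any $G\in\cG$. Taking all orientations of trees gives \emph{tree-stability}, and taking those with at most two vertices gives \emph{pairwise stability}.

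\section{Existence in large type spaces}

We reduce stability to countably many tests, choose finite subproblems adapted to these tests, and take a limit of their stable outcomes.

We keep the assumption of GV that the possible partners of a type lie in a compact set: there is an upper hemicontinuous, compact-valued $P:T\rightrightarrows T$ with $\bar\chi(t,s)=\bar\chi(s,t)=\emptyset$ whenever $s\notin P(t)$.\footnote{GV write out the condition for $\bar\chi(t,s)$ and use it for both orders in their formula for $X_t$. The last example in Section 4 shows that the second order cannot be omitted.} It enters only through the following lemma.

\begin{lemma}\label{lem:closed}
The set $S$ is closed, and $S_K=\{(t,\cY)\in S\mid t\in K\}$ is compact for compact $K\subseteq T$. For closed $B\subseteq Y$, the set $\{(s,t)\mid C(s,t)\cap B\ne\emptyset\}$ is closed.
\end{lemma}

Let $B_1,B_2,\dots$ list the closed balls in $Y$ with positive rational radius and center in a fixed countable dense set. A \emph{test} is a graph $G\in\cG$, say with $n$ vertices, together with a product $V=\prod_{e\in G}V_e$ of such balls. If $G$ has no edges, $V$ consists of the empty proposal. There are countably many tests, and each defines three sets:
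\begin{align*}
E_{G,V}&=\{(t_1,\dots,t_n)\in T^n\mid C(t_j,t_k)\cap V_{jk}\ne\emptyset\text{ for all }(j,k)\in G\},\\
F_{G,V}&=\{a\in S^n\mid\text{the tuple of types of $a$ lies in }E_{G,V}\},\\
U_{G,V}&=\text{the interior in $S^n$ of }\{a\in S^n\mid (a,\by)\text{ is profitable for all }\by\in V\}.
\end{align*}
The first two are closed by Lemma \ref{lem:closed}. On $F_{G,V}$ some proposal in $V$ is available, and on $U_{G,V}$ every proposal in $V$ is profitable.

\begin{lemma}\label{lem:cover}
The set of $G$-blocked samples is $\bigcup_V\,(F_{G,V}\cap U_{G,V})$.
\end{lemma}

\begin{lemma}\label{lem:sample}
Given countably many Borel sets $E\subseteq T^n$, where $n$ may depend on $E$, there are finitely supported distributions $\nu_m$ with rational values such that $\nu_m\to\nu$ weakly and $\nu_m\on(E)\to\nu\on(E)$ for each of these sets.
\end{lemma}

We use the following facts about probability measures on a separable metric space \citep[Theorems 2.1, 2.8, 5.1, and 5.2]{Billingsley}. If $\tau_m\to\tau$ weakly, then $\tau_m\on\to\tau\on$ weakly, and $\limsup_m\tau_m(A)\le\tau(A)$ for closed $A$ (Portmanteau). A tight sequence has a weakly convergent subsequence, and on a Polish space every weakly convergent sequence is tight (Prohorov).

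\begin{theorem}[Greinecker and Vocke]\label{thm:main}
If every finite subproblem has a $\cG$-stable outcome, then there is a $\cG$-stable outcome for $\nu$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:sample} to the sets $E_{G,V}$, and let $T_m$ be the support of $\nu_m$. Choose a finite set $Y_m\subseteq Y$ that meets each nonempty set $C(s,t)\cap B_i$ with $s,t\in T_m$ and $i\le m$. Let $\mu_m$ be a $\cG$-stable outcome of the subproblem $(T_m,Y_m,\nu_m)$, viewed as a measure on $S$.

The sequence $\langle\nu_m\rangle$ is tight and $\mu_m(S_K)=\nu_m(K)$, so $\langle\mu_m\rangle$ is tight by Lemma \ref{lem:closed}. Pass to a subsequence converging weakly to a probability measure $\mu$ on $S$. Its $T$-marginal is $\lim_m\nu_m=\nu$, and it satisfies \eqref{eq:balance}. Thus $\mu$ is an outcome for $\nu$.

Fix a test $(G,V)$ and drop the subscripts on $E,F,U$. Let $m$ be so large that every $V_e$ is among $B_1,\dots,B_m$. If a sample of atoms of $\mu_m$ lay in $F\cap U$, we could pick $y_{jk}\in Y_m\cap C(t_j,t_k)\cap V_{jk}$ for each edge, and by \eqref{eq:split} this would be a block in the subproblem. So $\mu_m\on(F\cap U)=0$. Since $F\setminus U$ is closed, the Portmanteau theorem gives
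\[
\mu\on(F\setminus U)\ \ge\ \limsup_m\mu_m\on(F\setminus U)=\limsup_m\mu_m\on(F)=\lim_m\nu_m\on(E)=\nu\on(E)=\mu\on(F).
\]
Hence $\mu\on(F\cap U)=0$. There are countably many tests, so $\mu$ is $\cG$-stable by Lemma \ref{lem:cover}.
\end{proof}

GV apply the theorem to trees by translating a result of \citet{JV} into this model. To make that application self-contained as well, the appendix proves the finite result directly. It plays no role in Theorem \ref{thm:main}.

\begin{lemma}[Jagadeesan and Vocke]\label{lem:tree}
Every finite subproblem has a tree-stable outcome.
\end{lemma}

\begin{corollary}\label{cor:tree}
Every type distribution $\nu$ admits a tree-stable, and hence pairwise stable, outcome.
\end{corollary}

\section{Illustrative Examples}

The first example uses our weaker continuity assumption. The second shows why the populations $\nu_m$ must be chosen with care, and the third concerns the assumption on $P$. Values of $\bar\chi$ that are not specified are empty.

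\paragraph{Trade within a fixed distance:}
Let $T=\mathbb R$ be a set of locations, and let a contract in $Y=\mathbb R^2\times[0,1]$ name two locations and a price. Put $\bar\chi(s,t)=\{(s,t)\}\times[0,1]$ if $|s-t|\le1$, and $P(t)=[t-1,t+1]$. Lower hemicontinuity fails where $|s-t|=1$, so this market is outside the model of GV. Corollary \ref{cor:tree} provides a tree-stable outcome for every $\nu$, every $N$, and every continuous $u$.

\paragraph{Specialized sellers and buyers:}
Let $Y=[0,1]$, $N=1$, and $T=X\cup\{o\}$ with $o$ isolated. Put $\bar\chi((y,1),o)=\bar\chi(o,(y,2))=\{y\}$, and let utility be the number of contracts signed. Then $T$ is compact, $\bar\chi$ is continuous, and type $(y,i)$ can sign only side $i$ of $y$. Unmatched agents of types $(y,1)$ and $(y',2)$ block exactly when $y=y'$, so the blocked samples do not form an open set. With equal masses on $(0,1)$ and $(1/m,2)$, no trade is a pairwise stable outcome, but the limit of these outcomes is blocked.

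The openness statement in Lemma 3 of GV thus needs a further condition, such as $C=\bar\chi$, which their verbal description of $\bar\chi$ may be meant to impose. Theorem \ref{thm:main} holds with or without it.

\paragraph{A one-sided bound on partners:}
Let $T=\{a,b,c\}\cup\{1,2,\dots\}$ be discrete, $Y=[0,1]$, and $N=1$. Put $\bar\chi(a,c)=Y$ and $\bar\chi(k,b)=\{1-1/k\}$ for $k\ge1$, so that $\bar\chi(t,s)=\emptyset$ for $s\notin\{b,c\}$. Either side of $y$ yields utility $1+y$, and the empty bundle yields $0$. Let $a$ and $b$ each have mass $1/2$. In any outcome, balance implies that almost nobody holds the contract $1$. Almost every pair of an $a$-agent and a $b$-agent then blocks with $1-1/k$ for some large $k$. No outcome is pairwise stable, although Lemma \ref{lem:tree}, which does not use $P$, applies to every finite subproblem.

\section{Discussion}

One may prefer to require $y_{jk}\in\bar\chi(t_j,t_k)$ in Definition \ref{def:block}. Theorem \ref{thm:main} holds for this notion too, by the same proof with $\bar\chi$ in place of $C$.

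When the correspondence in \eqref{eq:split} is lower hemicontinuous, even the sampling can be omitted. Take the balls $B_i$ to be open. Then $F\cap U$ is open and eventually $\mu_m\on$-null, hence $\mu\on$-null, and any finitely supported rational distributions $\nu_m\to\nu$ will do.

\appendix

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:closed}]
An upper hemicontinuous, compact-valued correspondence $\Phi$ between metric spaces has the following property \citep[Theorem 17.20]{AB}:
\begin{quote}
$(*)$ If $p_i\to p$ and $q_i\in\Phi(p_i)$, then a subsequence of $\langle q_i\rangle$ converges to a point of $\Phi(p)$.
\end{quote}
Suppose $t_i\to t$ and $y_i\in\bar\chi(t_i,s_i)$. Then $s_i\in P(t_i)$, so along a subsequence $s_i\to s$ and $y_i\to y\in\bar\chi(t,s)$. The other side is symmetric, so $t\mapsto X_t$ satisfies $(*)$. Applying this at most $N$ times, along a subsequence of bundles of constant size, gives $(*)$ for $\chi$. Applying it twice gives $(*)$ for $C$. The claims about $S$ and $S_K$ follow at once from $(*)$ for $\chi$, and the last claim from $(*)$ for $C$.
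\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
Every sample in $F_{G,V}\cap U_{G,V}$ is $G$-blocked by \eqref{eq:split}. For the converse, note that the profitable pairs form an open subset of $S^n\times Y^G$. Indeed, along a sequence converging to a profitable pair, list the elements of each bundle so that they converge term by term, and retain those in the positions retained at the limit. The resulting bundles converge to the $\cW_j$, so the strict inequalities eventually hold. A block $(a,\by)$ therefore lies in a set $O\times V$ of profitable pairs, with $O$ open and $V$ a product of balls $B_i$. Then $a\in O\subseteq U_{G,V}$, and $\by$ itself shows that $a\in F_{G,V}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sample}]
Draw $\xi_1,\xi_2,\dots$ independently from $\nu$, and let $\nu_m$ be the empirical distribution of the first $m^2$ draws. On a separable metric space, empirical distributions almost surely converge weakly to the sampled law \citep[Theorem 11.4.1]{Dudley}. Fix $E$, and put $h=1_E-\nu\on(E)$ and $D_m=\nu_m\on(E)-\nu\on(E)$. Then $D_m^2$ is the average of
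\[
h(\xi_{i_1},\dots,\xi_{i_n})\,h(\xi_{i_{n+1}},\dots,\xi_{i_{2n}})
\]
over all $i_1,\dots,i_{2n}\le m^2$. Terms with distinct indices have mean zero. The others are at most $1$ and make up a fraction at most $\binom{2n}{2}/m^2$ of all terms. So $\sum_mD_m^2$ has finite expectation, and $D_m\to0$ almost surely. As there are countably many sets $E$, almost every sequence of draws has all the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tree}]
Following \citet{JV}, we use a fixed point. The device of rationing at most one side of each market through a single parameter goes back to \citet{Dreze}.

For $p\in[-N,N]^{Y_0}$, define quotas $r_{(y,1)}=N-\max\{p_y,0\}$ and $r_{(y,2)}=N-\max\{-p_y,0\}$. Round them at random, giving each integer vector $c$ the probability $\prod_x\max\{0,1-|c_x-r_x|\}$. For each $t\in T_0$ and $c\in\{0,\dots,N\}^{Y_0\times\{1,2\}}$, fix a best bundle $\cY(t,c)$ for $t$ among those that are feasible in the subproblem and contain each $x$ at most $c_x$ times. Let $\mu_p$ be the law of $(t,\cY(t,c))$, with $t$ drawn from $\nu_0$ independently of $c$.

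Let $z_y(p)$ be the expected multiplicity of $(y,1)$ minus that of $(y,2)$ under $\mu_p$. It is continuous in $p$. By Brouwer's theorem, some $p$ is the nearest point of the cube to $p+z(p)$. If $z_y(p)>0$, then $p_y=N$, so nobody signs $(y,1)$, a contradiction. The case $z_y(p)<0$ is symmetric. Thus $\mu_p$ is an outcome.

Call $x$ \emph{free} if $r_x=N$. Every contract has a free side. Suppose a sample of atoms of $\mu_p$ is blocked along a tree. Each edge offers a non-free element to at most one endpoint, and there are fewer edges than vertices, so some vertex $j$ is offered only free elements. Its bundle is $\cY(t_j,c)$ for some $c$ with $c_x=N$ for all free $x$. Then $\cW_j$ also respects the quotas $c$, contradicting the optimality of $\cY(t_j,c)$.
\end{proof}

\end{document}
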